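\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{claim}{Claim}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\lf}{\mathrm{lf}}
\DeclareMathOperator{\inter}{int}

\title{Pseudo-collars by general position}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the Guilbault--Tinsley characterization of
pseudo-collarable manifolds of dimension at least 6. The geometric tools are
general position and regular neighborhoods. Handle theory, the Whitney Lemma,
the manifold plus construction and the $s$--cobordism theorem are not used,
and neither is Siebenmann's collaring theorem.
\end{abstract}

\maketitle

\section{Introduction}

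Siebenmann's thesis \cite{Si} determines when an end of a manifold of
dimension $\geq6$ has an open collar neighborhood. One of his conditions,
stability of the fundamental group at infinity, fails in many natural
examples, and Guilbault \cite{Gu} proposed a weaker structure that allows for
this. A manifold $N$ with compact boundary is a \emph{homotopy collar} if it
deformation retracts onto $\partial N$. It is a \emph{pseudo-collar} if, in
addition, it has arbitrarily small neighborhoods of infinity that are homotopy
collars. A manifold is \emph{pseudo-collarable} if one of its neighborhoods of
infinity is a pseudo-collar. Our purpose is to give a simpler proof of the
following theorem of Guilbault and Tinsley \cite{GT3}.

\begin{theorem}[Pseudo-collarability Characterization Theorem]\label{PCT}
Let $M$ be a one ended manifold of dimension $n\geq6$ with compact boundary.
Then $M$ is pseudo-collarable if and only if
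\begin{enumerate}
\item $M$ is inward tame at infinity,
\item $\pi_1(\varepsilon(M))$ is perfectly semistable, and
\item $\sigma_\infty(M)=0$ in $\widetilde K_0(\pi_1(\varepsilon(M)))$.
\end{enumerate}
\end{theorem}

The terms are defined in Section \ref{definitions}. As in \cite{GT3}, we work
with PL manifolds.

The original proof of sufficiency is spread over \cite{Gu} and \cite{GT3}, and
follows Siebenmann's plan. A neighborhood of infinity $U$ is improved, one
dimension at a time, until the homology of $(U,\partial U)$ is concentrated in
dimension $n-2$. Removing what is left means cutting out handles whose cores
have codimension two, which endangers the fundamental group. That step takes
handle slides, a delicate case of the Whitney Lemma, and an Embedded Plus
Construction, which is proved with torsion duality and the $s$--cobordism
theorem. Guilbault and Tinsley later gave a handle theoretic proof of the
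Embedded Plus Construction \cite{GTs} and generalized Theorem \ref{PCT} to
`near pseudo-collars' \cite{GTn}. Gu \cite{Sh} used Theorem \ref{PCT} to treat
manifolds with noncompact boundary.

We deal with dimension $n-2$ first, and by adding to a neighborhood instead of
cutting from it. The cohomology of $(U,\partial U)$ in dimensions $\geq n-2$
is dual to the locally finite homology of $U$ in dimensions $\leq2$. The main
observation of this paper is that perfect semistability lets us kill the
latter by adding finitely many $2$-- and $3$--cells to a small neighborhood of
infinity. Up to homotopy, the resulting neighborhood is built from its
boundary with finitely many cells of dimension $\leq n-3$. In codimension
three, a general position argument of Stallings realizes that whole complex at
once as a subpolyhedron. The complement of its regular neighborhood is a
homotopy collar.

\begin{remark}
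Several ingredients are borrowed. Theorem \ref{ET} and the induction that
proves it are due to Stallings \cite{St}; see \cite{DR} and \cite{Pe} for
published versions. The dimension reduction in Theorem \ref{HCC} is Wall's
\cite{Wa}. Corollary \ref{one} and the realization of groups by neighborhoods
in Section \ref{proof} go back to \cite{Si} and \cite{Gu}, and the proof of
necessity is that of \cite{Gu} and \cite{GT2}. Correcting a disk by a sphere,
as in Claim \ref{c1}, is a homological form of the `spherical alteration' of
\cite{GTs}. Embedding a finite model of a neighborhood of infinity is also the
strategy of Chapman and Siebenmann \cite{CS} for Hilbert cube manifolds, and
locally finite homology is a standard tool in the study of ends \cite{HR}. We
prove all of the borrowed steps just listed, so no familiarity with the
earlier proof is needed.
\end{remark}

\section{Definitions and terminology}\label{definitions}

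This section recalls the meaning of conditions (1)--(3) and records two
consequences of Poincar\'e duality.

\subsection{Inverse sequences of groups}

Two inverse sequences of groups $\{F_i\}$ and $\{G_i\}$ are
\emph{pro-equivalent} if, after passage to subsequences, there are
homomorphisms
\[
F_0\longleftarrow G_0\longleftarrow F_1\longleftarrow G_1\longleftarrow\cdots
\]
in which any two consecutive arrows compose to a bonding map. A sequence is
\emph{perfectly semistable} if it is pro-equivalent to a sequence of finitely
presented groups whose bonding maps are surjections with perfect kernels.

We use two elementary facts. Surjections with perfect kernels are closed under
composition, because an extension of a perfect group by a perfect group is
perfect. The kernel of a surjection between finitely presented groups is the
normal closure of a finite set.

\subsection{Ends of manifolds}

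From now on $M$ is a connected one ended PL manifold of dimension $n\geq6$
with compact boundary. A \emph{neighborhood of infinity} is a subset whose
complement has compact closure. It is \emph{clean} if it is a closed subset
and a codimension $0$ PL submanifold missing $\partial M$. Homotopy collar
neighborhoods are understood to be clean. A nested sequence of clean
neighborhoods of infinity is \emph{cofinal} if its intersection is empty; we
always take each term in the interior of the one before.

The fundamental groups of a cofinal sequence $\{N_i\}$ of connected clean
neighborhoods of infinity, based along a proper ray, form an inverse sequence
$\pi_1(\varepsilon(M))$. We fix the ray and omit base points. Any two cofinal
sequences interleave, so they give pro-equivalent inverse sequences.

The manifold $M$ is \emph{inward tame} if arbitrarily small neighborhoods of
infinity can be homotoped, within themselves, into compact sets. Such a
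homotopy can be damped out near the frontier and extended by the identity, so
every clean neighborhood of infinity is then finitely dominated. Up to sign,
$\sigma_\infty(M)$ is defined to be the sequence of Wall obstructions
\[
(\sigma(N_i))_i\in\varprojlim\widetilde K_0(\Z[\pi_1N_i])
=\widetilde K_0(\pi_1(\varepsilon(M))).
\]
By \cite{Wa} it vanishes exactly when each $N_i$ has the homotopy type of a
finite complex.

A \emph{finite model} of a clean neighborhood of infinity $U$ is a finite CW
pair $(L,\partial U)$ with a homotopy equivalence $f\colon L\to U$ that is the
identity on $\partial U$. Such an $f$ is a homotopy equivalence rel
$\partial U$ \cite[Proposition 0.19]{Ha}. By the \emph{dimension} of a pair we
mean the largest dimension of a cell outside the subspace, and the skeleta of
a pair contain the subspace.

\begin{lemma}\label{model}
If $M$ satisfies {\rm(1)} and {\rm(3)}, then every clean neighborhood of
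infinity $U$ has a finite model.
\end{lemma}

\begin{proof}
Choose $N_i\subset\inter U$ and a cellular homotopy equivalence $u$ from $N_i$
to a finite complex, with homotopy inverse $v$. Let $L_i$ be the mapping
cylinder of $u|\partial N_i$. The map $v$ and a homotopy
$\mathrm{id}\simeq vu$ define a finite model $L_i\to N_i$. Gluing
$\overline{U-N_i}$ to both sides gives a finite model of $U$.
\end{proof}

A connected clean neighborhood of infinity $N$ is a \emph{generalized
$1$--neighborhood} if $\partial N$ is connected and
$\pi_1(\partial N)\to\pi_1(N)$ is an isomorphism. If such an $N$ lies in the
interior of a connected clean neighborhood of infinity $U$, then
$\overline{U-N}$ is connected, and Van Kampen's theorem gives
\begin{equation}\label{vk}
\pi_1(\overline{U-N})\xrightarrow{\ \cong\ }\pi_1(U).
\end{equation}

\subsection{Locally finite homology and duality}

Let $U$ be a connected clean neighborhood of infinity and let
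$\Lambda=\Z[\pi_1U]$. The homology and cohomology of $U$, and of complexes $Y$
mapping to $U$, will have local coefficients in $\Lambda$. Thus $H_*(Y)$ is
the integral homology of the cover of $Y$ induced by the universal cover of
$U$. The \emph{locally finite homology} $H^{\lf}_*(Y)$ is computed from
possibly infinite cellular chains, which assign an element of $\Lambda$ to
each cell of $Y$. It equals $H_*(Y)$ for compact $Y$, and it has the usual
exact sequences and excision for subcomplexes. We need its invariance only
under homotopy equivalences that alter a compact part of $Y$.

Let $N\subset\inter U$ be another clean neighborhood of infinity and put
$W=\overline{U-N}$. Poincar\'e duality with local coefficients (obtained from
dual cells; see also \cite{Sp}) gives a commutative square
\begin{equation}\label{PD}
\begin{array}{ccc}
H^{n-k}(U,\partial U)&\longrightarrow&H^{n-k}(W,\partial U)\\[2pt]
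\cong\big\downarrow&&\big\downarrow\cong\\[2pt]
H^{\lf}_k(U)&\overset{\rho}{\longrightarrow}&H_k(W,\partial N).
\end{array}
\end{equation}
The top map is restriction, and $\rho$ is the natural map to
$H_k^{\lf}(U,N)=H_k(W,\partial N)$. No orientability assumption is needed,
since the universal cover of $U$ is orientable. The vertical maps commute with
each deck transformation up to sign, so they preserve finite generation over
$\Lambda$.

\begin{lemma}\label{dual}
Suppose that $U$ has a finite model $f\colon L\to U$.
\begin{enumerate}
\item[(a)] If $f(L)\subset W$, then $\rho$ is injective for all $k$.
\item[(b)] If $H_0^{\lf}(U)=H_1^{\lf}(U)=0$, then $H_2^{\lf}(U)$ is a finitely
generated $\Lambda$--module.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The isomorphism $f^*\colon H^*(U,\partial U)\to H^*(L,\partial U)$ factors
through the top map of \eqref{PD}.

(b) The cellular cochain complex $C^*$ of $(L,\partial U)$ is a bounded
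complex of finitely generated free modules. By \eqref{PD} it is exact in
degrees $>n-2$. The exact sequence $C^{n-2}\to C^{n-1}\to\cdots\to0$ splits,
working down from the top, so the cocycles form a direct summand of $C^{n-2}$.
Hence $H^{n-2}(U,\partial U)$ is finitely generated.
\end{proof}

\section{Embedding up to homotopy and homotopy collars}

In codimension three a sufficiently connected map can be replaced by an
embedding, provided its domain may vary within a homotopy type. We need the
following relative form of Stallings' theorem.

\begin{theorem}[The Embedding Theorem]\label{ET}
Let $W$ be a connected $n$--manifold, $A$ a compact union of components of
$\partial W$, and $(K,A)$ a finite CW pair of dimension $\leq k$, where
$k\leq n-3$. Let $f\colon K\to W$ be a $(2k-n+1)$--connected map that is the
identity on $A$. Then there is a compact polyhedron $P\subset W$, with
$P\cap\partial W=A$ and $\dim(P-A)\leq k$, such that $f$ is homotopic rel $A$
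to a homotopy equivalence $K\to P$ followed by the inclusion.
\end{theorem}

\begin{proof}
We are free to replace $f$ by $f'\colon K'\to W$ whenever there is a homotopy
equivalence $h\colon K\to K'$ rel $A$ with $f'h\simeq f$ rel $A$. Consider the
following condition.
\begin{itemize}
\item[$(*_d)$] There is a compact polyhedron $P\subset W$, with
$P\cap\partial W=A$ and $\dim(P-A)\leq k$, such that $K$ is obtained from $P$
by attaching finitely many cells of dimension $\leq d$, and $f$ is the
identity on $P$.
\end{itemize}
It holds for $d=k$, with $P=A$. Assuming $(*_d)$ for some $d\leq k$, we will
either finish the proof or achieve $(*_{d-1})$.

By simplicial approximation of attaching maps, as in \cite[Theorem 2C.5]{Ha},
we may take $(K,P)$ to be a polyhedral pair. Put $f$ in general position rel
$P$ \cite[Chapter 5]{RS}. Then $f$ is PL, $f(K-P)\subset\inter W$, and the
singular set
\[
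S=\overline{\{x\in K\mid f^{-1}f(x)\neq\{x\}\}}
\]
is a subpolyhedron of dimension at most $s=d+k-n$. Let $P'=f(K)$, so that
$P'\cap\partial W=A$ and $\dim(P'-A)\leq k$. If $s<0$, then $f$ is a
homeomorphism onto $P'$ and we are done.

Otherwise let $T=f(S)$, and note that $P'$ is the adjunction space
$K\cup_{f|S}T$. Let $Z$ be the mapping cylinder of $f|S\colon S\to T$, with
$S\subset Z$ as its free end and with projection $p\colon Z\to T$. This is a
finite complex of dimension $\leq s+1\leq2k-n+1$. By the connectivity of $f$,
the inclusion $S\hookrightarrow K$ extends to a map $g\colon Z\to K$ for which
there is a homotopy $H\colon Z\times[0,1]\to W$, rel $S$, from $fg$ to $p$.

Form $K_1$ by attaching $Z\times[0,1]$ to $K$ along
$(Z\times0)\cup(S\times[0,1])$, using the map $(z,t)\mapsto g(z)$. Then $K_1$
deformation retracts to $K$, and it contains $Z\times1$ as a copy of $Z$
meeting $K$ in $S$. Collapse this copy by $p$ to obtain
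\[
K'=K_1\cup_pT.
\]
Since $Z\times1\hookrightarrow K_1$ is a cofibration and $p$ is a homotopy
equivalence, $K_1\to K'$ is a homotopy equivalence. Hence so is the composite
$h\colon K\to K'$.

The image of $K\cup(Z\times1)$ in $K'$ is $K\cup_{f|S}T=P'$. The rest of $K'$
consists of the cells $e\times(0,1)$, with $e$ a cell of $Z-S$. Because
$k\leq n-3$, these have dimension at most $s+2\leq d-1$. The inclusion of $P'$
and the homotopy $H$ define a map $f'\colon K'\to W$ with $f'h=f$, and $f'$
satisfies $(*_{d-1})$.
\end{proof}

A polyhedron of codimension three can be cut out without disturbing
fundamental groups.

\begin{lemma}\label{cut}
Let $U$ be a connected clean neighborhood of infinity. Let $P\subset U$ be a
compact connected polyhedron containing $\partial U$, such that
$\dim(P-\partial U)\leq n-3$ and $\pi_1(P)\to\pi_1(U)$ is an isomorphism. Let
$Q$ be a regular neighborhood of $P$ in $U$ and put $V=\overline{U-Q}$. Then
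$V$ is a generalized $1$--neighborhood and $\pi_1(V)\to\pi_1(U)$ is an
isomorphism. If $P\hookrightarrow U$ is a homotopy equivalence, then $V$ is a
homotopy collar.
\end{lemma}

\begin{proof}
Since $Q-P\approx\partial V\times[0,1)$, the inclusions
$\partial V\hookrightarrow Q-P$ and $V\hookrightarrow U-P$ are homotopy
equivalences. Deleting $\partial U$ from $Q$ or $U$ does not change the
homotopy type, and by general position the further deletion of $P-\partial U$
does not change $\pi_0$ or $\pi_1$. So $\partial V\hookrightarrow Q$ and
$V\hookrightarrow U$ are bijective on $\pi_0$ and $\pi_1$. The same holds for
$Q\hookrightarrow U$, and hence for $\partial V\hookrightarrow V$. If
$P\hookrightarrow U$ is a homotopy equivalence, then
$H_*(V,\partial V)\cong H_*(U,Q)=0$ with coefficients in
$\Z[\pi_1U]=\Z[\pi_1V]$, and Whitehead's theorem applies.
\end{proof}

\begin{corollary}\label{one}
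A connected clean neighborhood of infinity $U$ with a finite model contains a
generalized $1$--neighborhood $N$ for which $\pi_1(N)\to\pi_1(U)$ is an
isomorphism.
\end{corollary}

\begin{proof}
Apply Theorem \ref{ET} to the $2$--skeleton of the model; for $k=2$ the
connectivity hypothesis is vacuous. Then apply Lemma \ref{cut}.
\end{proof}

To treat the entire model in the same way, we must lower its dimension to
$n-3$.

\begin{theorem}[The Homotopy Collar Criterion]\label{HCC}
Let $U$ be a connected clean neighborhood of infinity with a finite model. If
$H_k^{\lf}(U;\Z[\pi_1U])=0$ for $k\leq2$, then $U$ contains a homotopy collar
neighborhood of infinity.
\end{theorem}

\begin{proof}
Put $m=n-3$. Let $(L,\partial U)$ be a finite model, with cellular chain
complex $C_*$. By \eqref{PD}, $C^*$ is exact in degrees $>m$, so the sequence
$C^m\to C^{m+1}\to\cdots\to0$ splits. Dualizing gives a split exact sequence
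of finite length
\[
0\to\cdots\to C_{m+1}\to C_m\to F\to0,
\]
where $F$ is the cokernel of $C_{m+1}\to C_m$. Thus $F$ is finitely generated
and stably free.

Let $L'$ be the $(m-1)$--skeleton of $(L,\partial U)$. Since $m-1\geq2$, it
has the same fundamental group as $L$. The homology of $(L,L')$ is $F$ in
degree $m$ and zero in all other degrees. Wedging an $m$--ball onto $L$, and
its boundary sphere onto $L'$, adds a free summand to $F$ without changing the
homotopy type of $L$. So we may assume that $F$ is free. By the Hurewicz
theorem $F\cong\pi_m(L,L')$. Use a basis of this module to attach $m$--cells
to $L'$ and to map the resulting complex to $L$. That map is an isomorphism on
$\pi_1$ and on the homology of universal covers, so it is a homotopy
equivalence.

We now have a finite model of $U$ of dimension $\leq n-3$. Apply Theorem
\ref{ET} to it, with $W=U$ and $A=\partial U$, and then apply Lemma \ref{cut}.
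\end{proof}

\section{Proof of Theorem \ref{PCT}}\label{proof}

We begin with necessity. Let $\{N_i\}$ be a cofinal sequence of homotopy
collars. No component $C$ of $N_i$ is compact, since
$H_n(C,\partial C;\Z/2)=0$. As $M$ is one ended, $N_i$ is connected. Each
$N_i$ deformation retracts to the closed manifold $\partial N_i$. This gives
(1) and (3), and shows that $\pi_1(N_i)$ is finitely presented.

Let $W_i=\overline{N_i-N_{i+1}}$. Then $N_i$ deformation retracts to $W_i$, so
$\partial N_i\hookrightarrow W_i$ is a homotopy equivalence. By \eqref{PD},
$H_*(W_i,\partial N_{i+1};\Z[\pi_1N_i])=0$. Hence the preimage of
$\partial N_{i+1}$ in the universal cover of $W_i$ is connected and has
trivial first homology. This says that $\pi_1(\partial N_{i+1})\to\pi_1(W_i)$,
or equivalently $\pi_1(N_{i+1})\to\pi_1(N_i)$, is surjective with perfect
kernel. So (2) holds.

\medskip
Now assume (1)--(3). It suffices to find arbitrarily small homotopy collar
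neighborhoods of infinity, since any one of them is then a pseudo-collar. By
Lemma \ref{model} all clean neighborhoods of infinity have finite models. So
our task is to find arbitrarily small ones that satisfy the homological
hypothesis of Theorem \ref{HCC}.

First we realize the groups in (2) by neighborhoods of infinity. Corollary
\ref{one} provides a cofinal sequence $\{N_i\}$ of generalized
$1$--neighborhoods. After passage to subsequences, (2) gives finitely
presented groups $G_i$ and homomorphisms
\[
\pi_1(N_0)\xleftarrow{\,a_0\,}G_0\xleftarrow{\,b_0\,}\pi_1(N_1)
\xleftarrow{\,a_1\,}G_1\xleftarrow{\,b_1\,}\pi_1(N_2)\longleftarrow\cdots
\]
such that $a_ib_i$ is induced by inclusion and $b_ia_{i+1}$ is surjective with
perfect kernel. In particular $b_i$ is surjective, so its kernel is normally
generated by finitely many loops in $\partial N_{i+1}$. These loops contract
in $N_i$. By \eqref{vk} and general position, we may take them to bound
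disjoint properly embedded disks in $\overline{N_i-N_{i+1}}$. Let
$U_i\subset\inter N_i$ be a regular neighborhood of the union of $N_{i+1}$ and
these disks. Then $\pi_1(U_i)$ is identified with $G_i$ in such a way that
$N_{i+1}\hookrightarrow U_i$ induces $b_i$. As $b_i$ is surjective,
$U_i\hookrightarrow N_i$ must induce $a_i$. It follows that
$\pi_1(U_j)\to\pi_1(U_i)$ is surjective with perfect kernel whenever $j>i$.

Fix $i$ and write $U=U_i$. All coefficients from here on lie in
$\Lambda=\Z[\pi_1U]$. Choose a finite model $f\colon L\to U$, and then $j>i$
so large that $U_j$ misses $f(L)$. Apply Corollary \ref{one} to $U_j$ to
obtain a generalized $1$--neighborhood $N\subset U_j$, and put
\[
A=\partial N,\qquad W=\overline{U-N}.
\]
By \eqref{vk} and Lemma \ref{dual}(a):
\begin{enumerate}
\item[(i)] $\pi_1(W)\to\pi_1(U)$ is an isomorphism, and $\pi_1(A)\to\pi_1(W)$
is surjective with perfect kernel;
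\item[(ii)] $\rho\colon H_k^{\lf}(U)\to H_k(W,A)$ is injective for all $k$.
\end{enumerate}
We will enlarge $N$ by adding $2$--cells and then $3$--cells in $W$.

\begin{claim}\label{c1}
There is a polyhedron $K\subset W$, obtained from $A$ by attaching finitely
many $2$--cells, such that $\pi_1(K)\to\pi_1(W)$ is an isomorphism and
$H_*(K,A)\to H_*(W,A)$ is zero.
\end{claim}

Choose finitely many loops that normally generate the kernel of
$\pi_1(A)\to\pi_1(W)$, and a singular disk in $W$ bounded by each. The module
$H_1(A)$ is the abelianization of that kernel, so it vanishes by (i). Hence
\[
\pi_2(W)\cong H_2(W)\longrightarrow H_2(W,A)
\]
is surjective. We may therefore add a singular sphere to each disk, without
changing its boundary, so that the disk represents $0$ in $H_2(W,A)$. Make the
disks disjoint and properly embedded by general position, and let $K$ be their
union with $A$. The disks generate $H_*(K,A)$ over $\Lambda$, so Claim
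\ref{c1} follows.

\medskip
Let $X=N\cup K$. By Van Kampen's theorem $\pi_1(K)\to\pi_1(X)$ is an
isomorphism, and hence so is $\pi_1(X)\to\pi_1(U)$.

\begin{claim}\label{c2}
For each $k$, every element of $H_k^{\lf}(X)$ is the image of an element of
$\ker(H_k(K)\to H_k(W))$.
\end{claim}

Passing to homology relative to $N$ gives a commutative square
\[
\begin{array}{ccc}
H_k^{\lf}(X)&\longrightarrow&H_k(K,A)\\[2pt]
\big\downarrow&&\big\downarrow\\[2pt]
H_k^{\lf}(U)&\overset{\rho}{\longrightarrow}&H_k(W,A).
\end{array}
\]
The right-hand map is zero by Claim \ref{c1} and $\rho$ is injective by (ii),
so the left-hand map is zero. Since $U=X\cup W$ and $X\cap W=K$, there is an
exact Mayer--Vietoris sequence
\[
H_k(K)\longrightarrow H_k^{\lf}(X)\oplus H_k(W)\longrightarrow H_k^{\lf}(U).
\]
For any $x\in H_k^{\lf}(X)$ the element $(x,0)$ maps to zero, so it comes from
$H_k(K)$. This proves Claim \ref{c2}.

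\medskip
The covers of $K$ and $W$ that compute their homology are both connected and
simply connected. So the kernel in Claim \ref{c2} is zero for $k\leq1$, and is
$\ker(\pi_2(K)\to\pi_2(W))$ for $k=2$. Thus $H_0^{\lf}(X)=H_1^{\lf}(X)=0$.
Lemma \ref{dual}(b), applied to a regular neighborhood of $X$, now shows that
$H_2^{\lf}(X)$ is finitely generated. By Claim \ref{c2}, it is generated by
finitely many maps $S^2\to K$ that are null-homotopic in $W$.

Attach $3$--cells to $K$ along these maps to obtain a complex $K'$, and use
the null-homotopies to extend the inclusion of $K$ to a map $K'\to W$. Put
$X'=N\cup_AK'$. The locally finite homology of $(X',X)$ is concentrated in
degree $3$, and the boundary map $H_3^{\lf}(X',X)\to H_2^{\lf}(X)$ is
surjective. Therefore
\begin{equation}\label{vanish}
H_k^{\lf}(X')=0\qquad\text{for }k\leq2.
\end{equation}

The map $K'\to W$ is an isomorphism on $\pi_1$, so it is $1$--connected. Since
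$n\geq6$, we have $3\leq n-3$ and $2\cdot3-n+1\leq1$. Theorem \ref{ET} thus
applies with $k=3$, and deforms this map rel $A$ to a homotopy equivalence
from $K'$ to a compact polyhedron $P\subset W$ with $P\cap\partial W=A$. Let
$R\subset\inter U$ be a regular neighborhood of $N\cup P$. Then $R$ is a
connected clean neighborhood of infinity, it is homotopy equivalent to $X'$
rel $N$, and $\pi_1(R)\to\pi_1(U)$ is an isomorphism. So \eqref{vanish} gives
\[
H_k^{\lf}(R;\Z[\pi_1R])=0\qquad\text{for }k\leq2.
\]
By Theorem \ref{HCC}, $R$ contains a homotopy collar neighborhood of infinity.
Since $R\subset U_i$ and $i$ was arbitrary, the proof is complete. \qed

\begin{remark}
Perfectness of the kernels is used only once, to obtain $H_1(A)=0$ in Claim
\ref{c1}. The inequality $3\leq n-3$ is used twice: to lower the dimension of
the model in Theorem \ref{HCC}, and to embed the $3$--cells above. For this
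reason the argument does not address the topological analogue in dimension $5$
for good fundamental groups, which is remarked on in \cite{GT3} and depends on
Freedman's work.
\end{remark}

\end{document}
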